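\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}[1]{\overline{#1}}

\title{A Parity Proof of Hilton's Conjecture on\\
Uncomplemented Incomparable Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is \emph{uncomplemented} if no two of its
members are complements of each other. Several families are
\emph{strongly incomparable} if a member of one is never contained in a
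member of another.

Hilton conjectured in 1976 that uncomplemented, strongly incomparable
families have at most $2^{n-1}$ members in total. This was recently
proved by Peng, Yan and Zhao, using generic determinants, and by
B\"ottcher, Noohi, Skokan and Talbot, using an induction that tracks the
components of comparability graphs. We give a much shorter,
self-contained proof. We add all sets that lie below members of two
different families, and then delete sets to break every complementary
pair. A parity argument shows that no more sets are deleted than were
added.
\end{abstract}

\section{Introduction and Background}\label{sec:introduction}

Throughout, $n\ge1$, $[n]=\{1,\dots,n\}$, and $\ol X=[n]\setminus X$ for
$X\subseteq[n]$. Call $\cA\subseteq2^{[n]}$ \emph{uncomplemented} if
there is no $X$ with both $X$ and $\ol X$ in $\cA$. Call
$\cA_1,\dots,\cA_t\subseteq2^{[n]}$ \emph{strongly incomparable} if
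$X\nsubseteq Y$ for all $X\in\cA_i$ and $Y\in\cA_j$ with $i\ne j$.
A \emph{down-set} is a family closed under taking subsets.

There are $2^{n-1}$ pairs $\{X,\ol X\}$, so an uncomplemented family has
at most $2^{n-1}$ members. Hilton showed that nothing is gained by
allowing a second family that is incomparable with the first.

\begin{theorem}[Hilton \cite{Hilton}]\label{thm:two}
Two uncomplemented, strongly incomparable families
$\cA_1,\cA_2\subseteq2^{[n]}$ satisfy $|\cA_1|+|\cA_2|\le2^{n-1}$.
\end{theorem}

Equality holds in the following known example (see \cite{PYZ}).

\begin{construction}\label{cons}
For $1\le k\le n-1$, let $\cA_1$ consist of the sets of size at most $k$
that contain $1$, and let $\cA_2$ consist of the sets of size at least
$k$ that avoid $1$.
\end{construction}

Kleitman's review \cite{Kleitman} of Hilton's paper derives
Theorem~\ref{thm:two} from a correlation inequality and records Hilton's
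conjecture that the bound holds for any number of families. Liu and Zhao
\cite{LiuZhao} proved the conjecture under additional hypotheses, and in
2005 Peng and Zhao obtained the general bound $(4-2\sqrt2)2^{n-1}$ (see
the accounts in \cite{BNST,PYZ}). Two complete proofs appeared in
November 2026.

\begin{theorem}[Peng--Yan--Zhao \cite{PYZ};
B\"ottcher--Noohi--Skokan--Talbot \cite{BNST}]\label{thm:hilton}
For every $t\ge1$, uncomplemented, strongly incomparable families
$\cA_1,\dots,\cA_t\subseteq2^{[n]}$ satisfy
\[
  \sum_{i=1}^t|\cA_i|\le2^{n-1}.
\]
\end{theorem}

Peng, Yan and Zhao construct a matrix of rank $2^{n-1}$ over a field of
rational functions in $2^{n-1}$ variables. They find its zero pattern by
M\"obius inversion, and they show that its principal minors on
uncomplemented families are nonzero by isolating a monomial that cannot
cancel. B\"ottcher, Noohi, Skokan and Talbot prove an inequality for two
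down-sets by induction on $n$. The inductive step is a case analysis of
the complementary pairs that are split between components of a
comparability graph, and a further lemma passes from a family to its
convex hull. With more work they lower the bound by one when at least
three families are non-empty; that refinement is not treated here.

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:hilton}. We adjoin one more family, the down-set $\cD$
of sets lying below members of two different $\cA_i$, and number it
last. From each complementary pair in the enlarged system we delete the
member in the earlier family, or both members if both lie in $\cD$. What
remains is uncomplemented, so it is enough to show that at most $|\cD|$
sets were deleted. This comes from the fact that a set has an odd number
of subsets only when it is empty. The proof needs no indeterminates,
determinants, induction, convex hulls or correlation inequalities. Its
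only outside ingredient is that a linearly independent set in $\F_2^d$
has at most $d$ elements.

The parity technique is classical: it is the triangular form of
Berlekamp's Oddtown argument \cite{Berlekamp}; see also
\cite{BabaiFrankl}. The bound it yields here is an ordered relative of
the Marica--Sch\"onheim inequality \cite{MS}, which says that $m$
distinct sets have at least $m$ distinct differences $X\setminus Y$.
Linear algebra with inclusion matrices was first applied to Hilton's
conjecture in \cite{PYZ}, and a comparison between complementary pairs
and the size of a down-set also occurs in \cite[Lemma~3.2]{BNST}. What
is new is the choice of $\cD$ together with the ordering of the
families, which makes the problem triangular.

Section~\ref{sec:proof} defines the added and the deleted sets. We
compare their numbers in Section~\ref{sec:count} and deduce
Theorem~\ref{thm:hilton} in Section~\ref{sec:deduce}.

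\section{Proof of Hilton's Conjecture}\label{sec:proof}

Let $\cA_1,\dots,\cA_t$ be as in Theorem~\ref{thm:hilton}. Define the
down-set
\[
  \cD=\{Z: Z\subseteq A\cap B\text{ for some }A\in\cA_i,\ B\in\cA_j,\
  1\le i<j\le t\},
\]
and put $\cA_{t+1}=\cD$. Then
\begin{equation}\label{eq:order}
  X\nsubseteq Y
  \qquad\text{whenever }X\in\cA_i,\ Y\in\cA_j,\ 1\le i<j\le t+1.
\end{equation}
For $j\le t$ this is strong incomparability. For $j=t+1$, the set $Y$ is
contained in members of two of the original families. One of these two
families is not $\cA_i$, and its members do not contain $X$.

By \eqref{eq:order}, the union $\cU=\cA_1\cup\dots\cup\cA_{t+1}$ is
disjoint. Write $c(X)=i$ for $X\in\cA_i$. The sets to be deleted are the
members of
\[
  \cF=\{X\in\cU:\ \ol X\in\cU\text{ and }c(X)\le c(\ol X)\}.
\]

\begin{theorem}\label{thm:count}
We have $|\cF|\le|\cD|$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:count}}\label{sec:count}

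For $X\subseteq[n]$, let $v_X\in\F_2^{\cD}$ be the indicator vector of
$\{Z\in\cD:Z\subseteq X\}$. It suffices to show that the vectors $v_X$,
$X\in\cF$, are linearly independent over $\F_2$.

Let $X,Y\in\cF$ with $c(X)\le c(Y)$. We claim that $X\cap\ol Y\in\cD$.
If $\ol Y\in\cD$, this holds because $\cD$ is a down-set. Otherwise
$c(X)\le c(Y)<c(\ol Y)\le t$, where the middle inequality is strict
because $\cA_1,\dots,\cA_t$ are uncomplemented, and the claim follows
from the definition of $\cD$. Hence every subset of $X\cap\ol Y$ lies in
$\cD$, and in $\F_2$ we get
\begin{equation}\label{eq:parity}
  v_X\cdot v_{\ol Y}=2^{|X\cap\ol Y|}=
  \begin{cases}
    1,& X\subseteq Y,\\
    0,& X\nsubseteq Y.
  \end{cases}
\end{equation}

Now let $\cS\subseteq\cF$ be non-empty. Choose $Y\in\cS$ with $c(Y)$
largest and, subject to this, with $|Y|$ smallest. By \eqref{eq:order}
and this choice, the only member of $\cS$ contained in $Y$ is $Y$
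itself. Since \eqref{eq:parity} applies to every $X\in\cS$,
\[
  \Bigl(\sum_{X\in\cS}v_X\Bigr)\cdot v_{\ol Y}=1.
\]
Thus $\sum_{X\in\cS}v_X\ne0$, which proves linear independence. \qed

\subsection{Proof of Theorem \ref{thm:hilton}}\label{sec:deduce}

If $X$ and $\ol X$ both lie in $\cU$, then at least one of them lies in
$\cF$. So $\cU\setminus\cF$ is uncomplemented, and
Theorem~\ref{thm:count} gives
\[
  \sum_{i=1}^t|\cA_i|=|\cU|-|\cD|\le|\cU|-|\cF|
  =|\cU\setminus\cF|\le2^{n-1},
\]
as required. \qed

\begin{remark}
Theorem~\ref{thm:count} is sharp. In Construction~\ref{cons}, the family
$\cD$ consists of the sets of size less than $k$ that avoid $1$, and
$\cF=\cA_1$. The map $X\mapsto X\setminus\{1\}$ is a bijection from
$\cF$ to $\cD$, and $\cU\setminus\cF$ is the family of all sets that
avoid $1$.
\end{remark}

\end{document}
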